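\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hi}{\mathsf H}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\Pt}{\mathsf P}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Rpi}{\mathsf R\pi_\star}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\f}{\mathsf f}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremstar}{Theorem 1$^*$}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
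\baselineskip=16pt

\title[The Segre-Verlinde correspondence for Higgs bundles]
{The Segre-Verlinde correspondence for the moduli space of Higgs bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the equivariant Verlinde numbers of the moduli space of semistable Higgs bundles, in every rank and degree, as Segre integrals of universal complexes. In these integrals the scaling of the Higgs field acts on Chern roots by a dilation rather than a translation. Marian's identity for vector bundles is recovered as the constant term. For ordinary equivariant Segre integrals, we prove a correspondence in rank two and show that there is none in higher rank.
\end{abstract}
\maketitle

\section{The Segre-Verlinde identity for Higgs bundles}

Fix a smooth complex projective curve $C$ of genus $g\geq 2$, with canonical bundle $K$, and a point $p\in C$. Let $\Hi=\Hi(r,d)$ be the moduli space of semistable Higgs bundles $(E,\,\phi:E\to E\otimes K)$ of rank $r$ and degree $d$. The locus $\phi=0$ is the moduli space $\M=\M(r,d)$ of semistable vector bundles. For a family $\V\to T\times C$ and a class $\gamma\in K(C)$ we write
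$$\gamma_T=\Rpi(\V\otimes\gamma)\in K(T),$$
where $\pi$ always denotes the projection along $C$. Set $h=\gcd(r,d)$, $r_0=r/h$, $d_0=d/h$, and choose $\beta\in K(C)$ of rank $r_0$ and degree $r_0(g-1)-d_0$. Then $\beta_T$ has rank zero, and $(\det\beta_T)^{-1}$ descends to a line bundle $\Theta_r$ on $\Hi$. We denote by $\Theta_1$ the pullback of a theta bundle of the Jacobian under the determinant map.

For coprime $r,d$ and $\ell\ge1$, Marian \cite{M} proved
\begin{equation}\label{marian}
\chi(\M,\,\Theta_r^\ell\otimes\Theta_1)=\int_\M s\big((\ell\beta+E^\vee)_\M\big),
\end{equation}
where $E$ is any bundle of rank $r$ and degree $d$, and $s=1/c$ is the total Segre class. She also gave a variant for arbitrary $(r,d)$, and raised the problem of formulating the correspondence for Higgs bundles. This paper gives such a formulation and proves it.

The Verlinde side is standard. The group $\C^\star$ scales the Higgs field. Let $t$ be its basic character, normalized so that the coordinates on the Hitchin base have weights $t,\ldots,t^r$. The equivariant Euler characteristic
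$$\chi_t(\Hi,\,\Theta_r^\ell)=\sum_{i,k}(-1)^i\,t^k\dim H^i(\Hi,\Theta_r^\ell)_k$$
is a rational function of $t$, the equivariant Verlinde number of \cite{GP}, \cite{AGP}, \cite{HL}.

To describe the Segre side, suppose first that $r$ and $d$ are coprime. Then $\Hi$ is smooth and has an equivariant universal bundle $\V$. Each component $Z$ of the fixed locus is smooth and projective, and over it
$$\V=\bigoplus_i t^i\,\V_i,\qquad \phi:\V_i\to\V_{i+1}\otimes K.$$
On $Z\times Z$ consider the complexes
$$\A_{ij}=\Rpi(\V_i^\vee\boxtimes\V_j),\qquad \B_{ij}=\Rpi(\V_i^\vee\boxtimes\V_j\otimes K),$$
the products being formed on $Z\times Z\times C$. If $\Delta$ is the diagonal of $Z$, deformation theory gives
\begin{equation}\label{tangent}
T_\Hi|_Z=1+t^{-1}+\sum_{i,j}\Delta^\star\big(t^{j-i-1}\B_{ij}-t^{j-i}\A_{ij}\big).
\end{equation}

For $\F\in K(Z\times Z)$, let $c_{a,b}(\F)$ be the component of $c_{a+b}(\F)$ in $H^{a,\star}(Z)\otimes H^{b,\star}(Z)$. We use the notation
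\begin{equation}\label{linear}
(w-w_1x+w_2y)[\F]=\sum_{a,b}w^{\rk\F-a-b}\,w_1^a\,w_2^b\;c_{a,b}(\F),
\end{equation}
and similarly $(w+w_2y)[W]=\sum_b w^{\rk W-b}w_2^b\,c_b(W)$ for $W\in K(Z)$. When $\F=U^\vee\boxtimes U'$ for vector bundles $U,U'$, the class \eqref{linear} is the product of the linear form over all Chern roots $x$ of $U$ and $y$ of $U'$.

In equivariant cohomology with parameter $\epsilon=c_1(t)$, tensoring by $t$ translates each Chern root by $\epsilon$. We replace this translation by an arbitrary affine map
$$\lambda(x)=ux+\epsilon,$$
with iterates $\lambda^i$. Put $G_{ij}=\lambda^j(y)-\lambda^i(x)$ for $i\neq j$. For $i=j$ we remove the factor $y-x$, which belongs to the tangent directions of $Z$, and put $G_{jj}=u^j$. Guided by \eqref{tangent}, we define
\begin{equation}\label{euler}
s_\lambda(\gamma_Z)=\prod_i\big(1+\lambda^i(y)\big)\big[-\Rpi(\V_i\otimes\gamma)\big],\qquad
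e_\lambda(N_Z)=-\epsilon\;\Delta^\star\prod_{i,j}\frac{G_{i+1,j}[\B_{ij}]}{G_{ij}[\A_{ij}]},
\end{equation}
and the Segre number
$$\Seg_\Hi(\gamma;\,u,\epsilon)=\sum_Z\int_Z\frac{s_\lambda(\gamma_Z)}{e_\lambda(N_Z)}.$$
For $u=1$ this is the ordinary equivariant integral $\int_\Hi s(\gamma_\Hi)$. The Verlinde numbers appear when $\lambda$ is the dilation $1+\lambda(x)=t(1+x)$.

\begin{theorem}\label{main}
Let $\gcd(r,d)=1$ and $\ell\in\mathbb Z$. If $\alpha\in K(C)$ satisfies
$$\rk\alpha=\ell r,\qquad \deg\alpha=-\ell d+(\ell-2)\,r(g-1),$$
then
$$\chi_t(\Hi,\,\Theta_r^\ell)=\Seg_\Hi(\alpha;\,t,\,t-1).$$
More generally, there is a ring homomorphism $\zeta:K_{\C^\star}(\Hi)\to H^\star(\Hi^{\C^\star},\C)[t^{\pm1}]$ such that, for every equivariant class $F$ and $(u,\epsilon)=(t,t-1)$,
\begin{equation}\label{insertions}
\chi_t(\Hi,\,\Theta_r^\ell\otimes F)=\sum_Z\int_Z\frac{\zeta(F)\,s_\lambda(\alpha_Z)}{e_\lambda(N_Z)}.
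\end{equation}
If $F$ is associated with $\V_p$ by a representation of $PGL_r$, then $\zeta(F)$ is the character of that representation evaluated at the $1+\lambda^i(x)$, for $x$ the Chern roots of the $\V_{i,p}$.
\end{theorem}

For $F=\Theta_1$ and $\ell\geq1$, the value of \eqref{insertions} at $t=0$ is \eqref{marian}; see Section \ref{constant}.

For arbitrary $(r,d)$ we work on the fine moduli space $\Pt=\Pt(r,d)$ of {\it pointed} Higgs bundles $(E,\phi,v)$. Here $(E,\phi)$ is semistable, and $v\in E_p$ lies in no proper Higgs subbundle of slope $d/r$ (the zero subbundle included). Over the stable locus, $\Pt\to\Hi$ is a $\mathbb P^{r-1}$-bundle. The recipe above defines a Segre number $\Seg_\Pt$, which is written out in Section \ref{pointed}.

\begin{theoremstar}
Let $(r,d)$ be arbitrary and $\ell\in\mathbb Z$. If $\alpha\in K(C)$ satisfies
$$\rk\alpha=\ell r_0,\qquad\deg\alpha=-\ell d_0+(\ell-2h)\,r_0(g-1),$$
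then
$$\chi_t(\Hi,\,\Theta_r^\ell)=\Seg_\Pt(\alpha-\OO_p;\,t,\,t-1).$$
\end{theoremstar}

One may ask whether the ordinary equivariant integral would serve equally well after a change of variables. The answer depends on the rank. Let $\Hi_0(r,d)\subset\Hi(r,d)$ be the moduli space of trace-free Higgs bundles with fixed determinant. We allow $\V$ to be normalized by a formal twist with a fractional power of an equivariant line bundle on the moduli space.

\begin{theorem}\label{ordinary}
Let $\gcd(r,d)=1$.

(i) Let $r=2$, and normalize $\V$ so that the equivariant class $c_1(\V_p)$ vanishes on $\Hi_0=\Hi_0(2,d)$. For $\alpha=\ell\beta-(3g-3)\,\OO_p$ we have
$$\chi_t(\Hi_0,\,\Theta_2^\ell)=\Big(\frac{2}{1+t}\Big)^{3g-3}\int_{\Hi_0}s(\alpha_{\Hi_0}),\qquad\text{where}\quad\epsilon=2\,\frac{t-1}{t+1}.$$

(ii) Let $r\geq3$, and let $X$ be $\Hi(r,d)$ or $\Hi_0(r,d)$, with any normalization of $\V$. Fix an integer $c\neq0$, a class $\gamma\in K(C)$, and an equivariant class $F$ on $X$. No field containing $\mathbb Q(\epsilon)$ has elements $A,B,t$, with $t$ neither zero nor a root of unity, such that
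$$\int_X s\big((c\ell\beta+\gamma)_X\big)=A\,B^\ell\,\chi_t(X,\,\Theta_r^\ell\otimes F)\qquad\text{for all }\ell\gg0.$$
\end{theorem}

The proof of \eqref{marian} in \cite{M} passes through the Verlinde formula and the Quot scheme. Our proof of Theorems \ref{main} and \ref{main}$^*$ evaluates neither side. It rests on a Riemann-Roch formula for the fixed components, Theorem \ref{RR}, in which the exponential $e^x$ is replaced by $1+x$. That formula is established in Section \ref{chains} and applied in Section \ref{localization}. Theorem \ref{ordinary} is proved in Section \ref{undeformed}. Section \ref{examples} returns to vector bundles, and shows that \eqref{marian} holds without coprimality for all the usual ways of integrating over $\M$. Earlier work is discussed in the last section.

\section{Moduli spaces of chains and the Atiyah class}\label{chains}

Fix a line bundle $L$ on $C$. A {\it chain} is a finite sequence of vector bundles $E_i$ with maps $\phi:E_i\to E_{i+1}\otimes L$. A {\it pointed chain} has in addition a vector $v\in E_{0,p}$. Let $Z$ be a connected smooth projective variety of dimension $n$, carrying a family $\V_\bullet$ of chains or of pointed chains. The Hom complex $\E$ on $Z\times Z$ is the cone, shifted by $[-1]$, of
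\begin{equation}\label{cone}
\bigoplus_i\Rpi(\V_i^\vee\boxtimes\V_i)\longrightarrow\bigoplus_i\Rpi(\V_i^\vee\boxtimes\V_{i+1}\otimes L),\qquad (f_i)\mapsto(f_{i+1}\phi-\phi' f_i).
\end{equation}
In the pointed case we add $\OO$ to the source and $\OO\boxtimes\V_{0,p}$ to the target, the new component of the map being $(f,c)\mapsto f_0(v)-cv'$. We make the following assumption.

\smallskip
\begin{itemize}
\item[($\ast$)] The fiber of $\E$ at $(z,z')$ has $H^2=0$. Its $H^0$ is zero for $z\neq z'$, and is spanned by the identity for $z=z'$. The Kodaira-Spencer map $T_zZ\to H^1(\E|_{(z,z)})$ is an isomorphism.
\end{itemize}
\smallskip

The notation \eqref{linear} extends to power series. For $\F\in K(Z\times Z)$, let $\ch_{a,b}(\F)$ be the component of $\ch(\F)$ in $H^{a,\star}(Z)\otimes H^{b,\star}(Z)$. Define a linear map on series in $x,y$ by
$$\langle x^ay^b\rangle_\F=(-1)^a\,a!\,b!\,\ch_{a,b}(\F).$$
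For a series $G(x,y)$ with invertible constant term $G_0$, put
$$G[\F]=G_0^{\rk\F}\exp\,\langle\log(G/G_0)\rangle_\F.$$
The coefficients of $G$ may involve parameters and even cohomology classes. The symbol $G[\F]$ is multiplicative in $G$, and turns sums in $\F$ into products. Since $\ch_k(\F)$ has Hodge type $(k,k)$, we have $\langle(y-x)^k\rangle_\F=k!\ch_k(\F)$. Hence $f(y-x)[\F]$ is the usual multiplicative class attached to $f$. Rescaling $x$ and $y$ rescales the two holomorphic degrees, so the definition agrees with \eqref{linear}. For $W\in K(Z)$, the usual multiplicative class is written $f(y)[W]$.

\begin{theorem}\label{RR}
Assume $(\ast)$. There are a parity-preserving ring automorphism $\sigma$ of $H^\star(Z,\C)$ and an even nilpotent class $\kappa$, equal to zero in the pointed case, with the following properties.

(a) For $W=\Rpi(\V_j\otimes\gamma)$ and $\F=\Rpi(\V_i^\vee\boxtimes\V_j\otimes\gamma)$, where $\gamma\in K(C)$,
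\begin{align*}
\sigma\big(f(y)[W]\big)&=f\big(\log(1+y)-\kappa\big)[W],\\
(\sigma\otimes\sigma)\big(G(x,y)[\F]\big)&=G\big(\log(1+x)-\kappa_1,\ \log(1+y)-\kappa_2\big)[\F].
\end{align*}
Here $\kappa_1,\kappa_2$ are the two pullbacks of $\kappa$ to $Z\times Z$.

(b) With $J=\Delta^\star\big((1+y)[\E]\big)$, we have for every $F\in K(Z)$
$$\chi(Z,F)=\int_Z\sigma(\ch F)\cdot J^{-1}.$$
\end{theorem}

\subsection{The substitution}
Write the Atiyah class of $\V_i$ as $\xi_i+\eta_i$, with
$$\xi_i\in H^1(Z\times C,\,\Omega_Z\otimes\End\V_i),\qquad\eta_i\in H^1(Z\times C,\,K\otimes\End\V_i).$$
It is normalized so that $\ch\V_i=\tr e^{\xi_i+\eta_i}$. A product containing two factors $\eta_i$ vanishes. By the cyclicity of the trace,
\begin{equation}\label{traces}
\ch\V_i=\tr\big(e^{\xi_i}(1+\eta_i)\big),\qquad\ch\V_i^\vee=\tr\big(e^{-\xi_i}(1-\eta_i)\big).
\end{equation}

Let $\mathcal C^0\to\mathcal C^1$ be the restriction of \eqref{cone} to the diagonal, including the extra summands in the pointed case. Choose local holomorphic connections $\nabla_a$ along $Z$ on the bundles $\V_i$. The Kodaira-Spencer class of the family is represented by the cocycle with components $\nabla_a-\nabla_b$, $\nabla_a\phi$, and in the pointed case $\nabla_av$. Together with the identity endomorphism, it defines a morphism
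$$\OO_Z\oplus T_Z[-1]\longrightarrow\Delta^\star\E$$
in the derived category. This is an isomorphism by $(\ast)$. Its composition with $\Delta^\star\E\to\mathcal C^0$ is $(1,\xi)$, up to the normalizing constant of $\xi$. Tensoring with $\Omega_Z^k$ gives an exact sequence
$$H^k(\Omega_Z^k)\oplus H^{k-1}(\Omega_Z^k\otimes T_Z)\longrightarrow H^k(\Omega_Z^k\otimes\mathcal C^0)\longrightarrow H^k(\Omega_Z^k\otimes\mathcal C^1).$$
The naturality of the Atiyah class gives $\xi_{i+1}\phi=\phi\,\xi_i$ and $\xi_0v=0$. Thus $(\xi_i^k)_i$, with zero component in the extra summand $\OO$, lies in the kernel of the second map. It follows that
$$\xi_i^k=\kappa^{(k)}\cdot 1+\iota_{w^{(k)}}\xi_i\quad\text{for all }i,\qquad\kappa^{(k)}\in H^k(\Omega_Z^k),\quad w^{(k)}\in H^{k-1}(\Omega_Z^k\otimes T_Z),$$
where $\iota$ denotes contraction. For $k=1$ we take $\kappa^{(1)}=0$ and $w^{(1)}=\mathrm{id}$. In the pointed case, the summand $\OO$ shows that every $\kappa^{(k)}$ vanishes. Summing with coefficients $(-1)^{k-1}/k$, we get
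\begin{equation}\label{log}
\log(1+\xi_i)=\kappa+\iota_w\xi_i,\qquad w=\mathrm{id}+(\text{terms of higher degree}).
\end{equation}

Represent $w$ by a $\bar\partial$-closed $T_Z$-valued form. In local holomorphic coordinates it reads $\sum_m w^m\otimes\partial/\partial z_m$, where the $w^m$ are $\bar\partial$-closed forms of odd degree. Let $\sigma$ be the algebra endomorphism of the smooth forms on $Z$ which fixes functions and the $d\bar z_m$, and sends $dz_m$ to $w^m$. It is independent of the coordinates and commutes with $\bar\partial$. It equals the identity up to terms which raise the degree. Hence it induces a ring automorphism of $\bigoplus H^b(\Omega_Z^a)=H^\star(Z,\C)$.

The same substitution acts on $\End\V_i$-valued forms on $Z\times C$, compatibly with products and traces. It fixes $\eta_i$, and by \eqref{log} it sends the class $\xi_i$ to $\log(1+\xi_i)-\kappa$. Now \eqref{traces} and Grothendieck-Riemann-Roch give, on separating holomorphic degrees,
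\begin{align}
b!\,\ch_b(W)&=\pi_\star\Big(\tr\big(\xi_j^b(1+\eta_j)\big)\cdot\ch\gamma\cdot\td C\Big),\nonumber\\
\langle x^ay^b\rangle_\F&=\pi_\star\Big(\tr\big(\xi_i^a(1-\eta_i)\big)\boxtimes\tr\big(\xi_j^b(1+\eta_j)\big)\cdot\ch\gamma\cdot\td C\Big).\label{bracket}
\end{align}
Applying $\sigma$ to these expressions proves (a).

\subsection{The diagonal}
The class $-\E$ has rank $n-1$. We recall the argument of \cite{ES}, \cite{B} showing that
\begin{equation}\label{diagonal}
c_n(-\E)=[\Delta],\qquad c_k(-\E)=0\quad\text{for }k>n.
\end{equation}
By $(\ast)$, we can represent $\E$ by a two-term complex of vector bundles $\E^0\to\E^1$. In the bundle of lines $\mathbb P(\E^0)$, consider the zero scheme $S$ of $\OO(-1)\to\E^1$. Its points are the identity maps over the diagonal. A tangent vector to $S$ is a pair of tangent vectors to $Z$ along which the identity extends to first order. The two vectors then have the same Kodaira-Spencer class, so they are equal. Therefore $S$ maps isomorphically to the diagonal, it has the expected dimension $n$, and $\OO(1)|_S$ is trivial. The pushforward of $c_1(\OO(1))^k\cdot[S]$ to $Z\times Z$ is $c_{n+k}(\E^1-\E^0)$, which proves \eqref{diagonal}. Equivalently,
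\begin{equation}\label{pole}
(w+y-x)[-\E]=\frac{[\Delta]}{w}+(\text{a polynomial in }w).
\end{equation}

We compare the poles at $q=1$ of two rational functions with values in $H^\star(Z\times Z)$,
$$U(q)=\big(1-qe^{x-y}\big)[-\E],\qquad U'(q)=\Big(1-q\,\frac{1+x}{1+y}\Big)[-\E].$$
For $q=e^{-w}$, the function $U$ is the product of \eqref{pole} with a power series in $w$ whose constant term is $\td(-\E)^{-1}$. Since $-\Delta^\star\E=T_Z-\OO$, the polar part of $U$ is
$$\frac{\Delta_\star(\td Z)^{-1}}{1-q}.$$
Next,
$$U'(q)=(1+y)[\E]\cdot(1-q+y-qx)[-\E].$$
The last factor arises from \eqref{pole} by setting $w=1-q$ and multiplying $H^{a,\star}(Z)\otimes H^\star(Z)$ by $q^a$. This rescaling is the identity at $q=1$. So the polar part of $U'$ is
$$\frac{\Delta_\star J}{1-q}.$$

By (a) we have $(\sigma\otimes\sigma)\,U(q)=U'(qe^{\kappa_2-\kappa_1})$. The class $\kappa_2-\kappa_1$ is nilpotent and annihilates $\Delta_\star J$, so this change of argument preserves the polar part of $U'$. We conclude that
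$$(\sigma\otimes\sigma)\,\Delta_\star(\td Z)^{-1}=\Delta_\star J.$$
By Poincar\'e duality, there is an even class $\mu$ with $\int_Z\sigma(a)J^{-1}=\int_Z\mu\,a$ for all $a$. Multiply the last display by $J^{-1}$ on the first factor and integrate over that factor. The result is $\sigma\big(\mu\,(\td Z)^{-1}\big)=1$. Thus $\mu=\td Z$, and (b) follows from the Hirzebruch-Riemann-Roch theorem. \qed

\section{Localization and the moduli space of pointed Higgs bundles}\label{localization}

Let $X$ be a smooth quasiprojective $\C^\star$-variety, with a proper equivariant map to a vector space whose coordinates have positive weights. The localization theorem (see \cite[Section 4]{NY}) states that $\chi_t(X,F)$ is the Laurent expansion at $t=0$ of
\begin{equation}\label{loc}
\sum_Z\chi\Big(Z,\ \frac{F|_Z}{\Lambda_{-1}N_Z^\vee}\Big).
\end{equation}
This applies to moduli spaces of Higgs bundles because the Hitchin map is proper \cite{N}. When a fixed component satisfies $(\ast)$, we set $\zeta(F)|_Z=\sigma(\ch F|_Z)$, treating $t$ as a scalar. Throughout this section $1+\lambda^i(x)=t^i(1+x)$.

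\subsection{The coprime case}
Let $Z$ be a fixed component of $\Hi$. It carries a family of chains with $L=K$, and $\E$ is the weight zero part of the Hom complex of Higgs bundles. For two distinct stable Higgs bundles, that complex has $H^0=H^2=0$, by stability and Serre duality. On the diagonal, $H^0$ is a line of weight $0$ and $H^2$ is a line of weight $-1$. Moreover $T_Z$ is the weight zero part of $T_\Hi|_Z$. So $(\ast)$ holds.

In Theorem \ref{RR}(a), the class $\kappa$ cancels from every expression which is homogeneous of degree zero in the exponentials of the Chern roots. This gives the last assertion of Theorem \ref{main}. Since $\beta_\Hi$ has rank zero, it also gives
\begin{equation}\label{theta}
\zeta(\Theta_r)=s_\lambda(\beta_Z).
\end{equation}
For $i\ne j$ and $\F$ as in Theorem \ref{RR}(a), we obtain in the same way
\begin{equation}\label{factor}
\zeta\Big(\Lambda_{-1}\big(t^{j-i}\Delta^\star\F\big)^\vee\Big)
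=\Delta^\star\Big(1-\frac{t^i(1+x)}{t^j(1+y)}\Big)[\F]
=\Delta^\star\,\frac{G_{ij}}{1+\lambda^j(y)}\,[\F].
\end{equation}
For $i=j$, the last fraction is $1/(1+y)$. Since $\E=\sum_j(\A_{jj}-\B_{j-1,j})$, the class $J$ supplies precisely the factors of the form \eqref{factor} for the weight zero terms of \eqref{tangent}. Hence
\begin{equation}\label{key}
\begin{aligned}
J\cdot\zeta(\Lambda_{-1}N_Z^\vee)&=e_\lambda(N_Z)\cdot\Delta^\star\prod_{i,j}\big(1+\lambda^j(y)\big)[\A_{ij}-\B_{ij}]\\
&=e_\lambda(N_Z)\cdot s_\lambda(\V_p)^{r(2g-2)}.
\end{aligned}
\end{equation}
Here the summand $t^{-1}$ of \eqref{tangent} contributes $1-t=-\epsilon$. The second equality holds because $\B_{ij}-\A_{ij}$ and $(2g-2)\,\V_{i,p}^\vee\boxtimes\V_{j,p}$ have the same Chern character.

The class $\alpha$ has the rank and degree of $\ell\beta-r(2g-2)\OO_p$. Applying Theorem \ref{RR}(b) to each term of \eqref{loc}, and substituting \eqref{theta} and \eqref{key}, we obtain \eqref{insertions}. This proves Theorem \ref{main}. \qed

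\subsection{Pointed Higgs bundles}\label{pointed}
Let $(r,d)$ be arbitrary. The stack $\mathfrak H$ of semistable Higgs bundles may be singular, so we embed it in the stack $\widetilde{\mathfrak H}$ of semistable pairs $(E,\,\phi:E\to E\otimes K(p))$. Semistable pairs of slope $d/r$ form an abelian category. For any two of them $\Ext^2(E,E')=0$, since this group is dual to the space of morphisms of pairs $E'\to E(-p)$. Hence $\widetilde{\mathfrak H}$ is smooth, of dimension $r^2(2g-1)$.

The residue of $\phi$ at $p$ is trace-free, and $\mathfrak H$ is the zero locus of the resulting section of $t^{-1}\End_0\V_p$. By \cite{La}, the stack of nilpotent Higgs bundles has dimension $r^2(g-1)$. By scaling, this bounds the dimension of every Hitchin fiber, so $\dim\mathfrak H\le 2r^2(g-1)+1$. The section is therefore regular, and its Koszul complex gives
\begin{equation}\label{koszul}
\chi_t(\Hi,\,\Theta_r^\ell)=\chi_t(\mathfrak H,\,\Theta_r^\ell)=\chi_t\big(\widetilde{\mathfrak H},\ \Theta_r^\ell\otimes\Lambda_{-1}(t\End_0\V_p)\big).
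\end{equation}

Let $\mathfrak Y$ be the total space of $\V_p$ over $\widetilde{\mathfrak H}$. For a point $(E,\phi,v)$ of $\mathfrak Y$, let $E'\subset E$ be the smallest subobject, in the abelian category above, whose fiber at $p$ contains $v$. Let $\widetilde\Pt\subset\mathfrak Y$ be the locus where $E'=E$.

This locus is a smooth variety, projective over the coarse space $\widetilde\Hi$ of $\widetilde{\mathfrak H}$. Indeed, by \cite{N} we have $\widetilde{\mathfrak H}=[Q/GL_N]$ with $Q\to\widetilde\Hi$ a good quotient. The total space of $\V_p$ over $Q$ is affine over $\widetilde\Hi$. It has the same invariant functions as $Q$, because scalars act on $\V_p$ with weight one. A one-parameter subgroup with a limit corresponds to a filtration $E_{\geq k}$ by subobjects with $v\in(E_{\geq0})_p$. Its pairing with the determinant character is a positive multiple of $\sum_k k\rk(E_{\ge k}/E_{>k})$. By the numerical criterion of \cite{K}, both the stable and the semistable locus for this character are given by $E'=E$. Stabilizers are trivial there, which proves the claim.

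\begin{lemma}\label{quant}
Let $F$ be a vector bundle on $\widetilde{\mathfrak H}$ on which scalar automorphisms act trivially. Suppose that at every direct sum $E'\oplus E''$, with summands of ranks $r',r''$, the scalars of $E''$ act on $F$ with weights at least $-r'r''$. Then pullback gives $H^\star(\widetilde{\mathfrak H},F)\cong H^\star(\widetilde\Pt,F)$.
\end{lemma}

\begin{proof}
This is an instance of Teleman's quantization argument \cite{Te}. Scalars act nontrivially on $F\otimes\Sym^k\V_p^\vee$ for $k>0$, so $H^\star(\mathfrak Y,F)=H^\star(\widetilde{\mathfrak H},F)$. We remove from $\mathfrak Y$ the strata $\rk E'=r'$, for $r'<r$, in increasing order. It suffices to show that the local cohomology of $F$ vanishes at each step.

Put $r''=r-r'$. Let $\mathfrak S$ be the stack of extensions
$$0\to E'\to E\to E''\to0,\qquad (E',v)\in\widetilde\Pt',\quad E''\in\widetilde{\mathfrak H}'',$$
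where primes refer to the ranks $r',r''$. As $\Ext^2$ vanishes, $\mathfrak S$ is a vector bundle stack $[B^1/B^0]$ over $\widetilde\Pt'\times\widetilde{\mathfrak H}''$, where $B^0\to B^1$ computes $\Ext^\star(E'',E')$. The map from $\mathfrak S$ to the open substack $\{\rk E'\geq r'\}$ of $\mathfrak Y$ is proper, being a closed subscheme of a relative Quot scheme. It is injective. It is also unramified, since a morphism $E'\to E''$ which kills $v$ is zero. Thus it is a closed immersion onto the stratum.

Consider weights for the scalars of $E''$, along the locus of direct sums. The normal bundle $N$ of $\mathfrak S$ has class $E''_p-\mathsf R\!\Hom(E',E'')$, with $\mathsf R\!\Hom$ taken for pairs. It has weight $1$ and rank $r''+r'r''(2g-1)>r'r''$. The local cohomology sheaf of $F$ along $\mathfrak S$ has an exhaustive filtration with quotients
$$F\otimes\det N\otimes\Sym^kN,\qquad k\geq0,$$
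and these have only positive weights. Their cohomology on $\mathfrak S$ is computed from the total spaces of the bundles $B^1\oplus(B^0)^{\oplus m}$, $m\geq0$. Since $B^0$ and $B^1$ have weight $-1$, functions on these spaces have nonnegative weights. The weight zero never occurs, so the cohomology vanishes.
\end{proof}

We can now define $\Seg_\Pt$. The space $\Pt$ is the zero locus of the residue in $\widetilde\Pt$. A fixed component $\widetilde Z$ of $\widetilde\Pt$ is smooth and projective, and it carries a family of pointed chains with $L=K(p)$. The intersection $Z=\widetilde Z\cap\Pt$ is cut out by the weight zero part of the residue. Its virtual class, viewed on $\widetilde Z$, is
$$[Z]^{vir}=\mathsf o\cap[\widetilde Z],\qquad\mathsf o=c_{top}\Big(\bigoplus_i\Hom(\V_{i,p},\V_{i+1,p})\Big).$$
The virtual tangent bundle of $\Pt$ is \eqref{tangent} with the summand $1$ replaced by $\V_p=\sum_j t^j\V_{j,p}$. Accordingly, we form the classes \eqref{euler} on $\widetilde Z$, still using $K$ in $\B_{ij}$, and set for any affine map $\lambda$
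$$e_\lambda(N_Z^{vir})=e_\lambda(N_Z)\prod_jG_{0j}(0,y)[\V_{j,p}],\qquad
\Seg_\Pt(\gamma;\,u,\epsilon)=\sum_Z\int_{[Z]^{vir}}\frac{s_\lambda(\gamma_Z)}{e_\lambda(N_Z^{vir})}.$$
For $u=1$ this is again the ordinary equivariant integral $\int_\Pt s(\gamma_\Pt)$.

\begin{proof}[Proof of Theorem \ref{main}$^*$]
Lemma \ref{quant} applies to the bundles $\Theta_r^\ell\otimes\Lambda^k\End_0\V_p$. So \eqref{koszul} can be computed on $\widetilde\Pt$, by means of \eqref{loc}.

Each $\widetilde Z$ satisfies $(\ast)$. The vanishing of $H^2$ was noted above, and the Kodaira-Spencer map is the weight zero part of that of $\widetilde\Pt$. For $H^0$, consider a morphism $f$ between two points of $\widetilde\Pt$, with $f(v)=cv'$. If $c=0$, then $\ker f$ contains $v$, so $f=0$. If $c\neq0$, the image of $f$ contains $v'$, so $f$ is an isomorphism.

We repeat the calculation \eqref{key}, now with $\kappa=0$. Passing from $K$ to $K(p)$ adds $\V_{i,p}^\vee\boxtimes\V_{j,p}$ to $\B_{ij}$. The summand $t^{-1}$ is absent from the tangent bundle, and $\V_p$ is present. Writing $\Gamma=\Delta^\star\prod_{i,j}G_{i+1,j}[\V_{i,p}^\vee\boxtimes\V_{j,p}]$, we find
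$$J\cdot\zeta(\Lambda_{-1}N_{\widetilde Z}^\vee)=\frac{\Gamma}{1-t}\;e_\lambda(N_Z^{vir})\;s_\lambda(\V_p)^{r(2g-1)+1}.$$
For the Koszul factor we use \eqref{factor} on the summands of nonzero weight. The summands of weight zero contribute factors $(y-x)/(1+y)$. Hence
$$\zeta\big(\Lambda_{-1}(t\End_0\V_p)\big)=\frac{\Gamma}{1-t}\;\mathsf o\;s_\lambda(\V_p)^r.$$
By Theorem \ref{RR}(b) and \eqref{theta}, the contribution of $\widetilde Z$ to \eqref{koszul} is
$$\int_{[Z]^{vir}}\frac{s_\lambda(\beta_Z)^\ell\;s_\lambda(\V_p)^{-r(2g-2)-1}}{e_\lambda(N_Z^{vir})}.$$
This is its contribution to $\Seg_\Pt(\alpha-\OO_p;\,t,t-1)$.
\end{proof}

\section{The ordinary equivariant Segre number}\label{undeformed}

\subsection{Rank two}
We write each localization term as a residue, and then change variables. Let $\omega$ be the point class of $C$, and put $\bar g=g-1$. The normalized universal bundle on $\Hi_0\times C$ has equivariant Chern roots $\frac d2\omega\pm Y$. In this subsection $y$ denotes the restriction of $Y$ to $\Hi_0\times\{p\}$. We have
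$$\ch\beta_{\Hi_0}=2\pi_\star(e^Y+e^{-Y}),\qquad T_{\Hi_0}=t^{-1}\Rpi(\End_0\V\otimes K)-\Rpi\End_0\V.$$
Let $P,Q$ be even and $\f(x)=x+\cdots$ be odd, all holomorphic near $0$. Regard $\epsilon$ as a small nonzero number, and consider
$$I(\f,P,Q)=\int_{\Hi_0}P(y)\;e^{\pi_\star Q(Y)}\;\frac{x}{\f(x)}[T_{\Hi_0}],$$
where the last factor is the equivariant multiplicative class. Define
$$R=e^{Q'(y)/2}\,\frac{\f(\epsilon+2y)}{\f(\epsilon-2y)},\qquad
\Omega=\frac{P(y)\,(-2R'/R)^g\;dy}{\big(\f(2y)^2\,\f(\epsilon)\,\f(\epsilon-2y)\,\f(\epsilon+2y)\big)^{\bar g}}.$$
We claim that
\begin{equation}\label{residue}
I(\f,P,Q)=\Big(\Res_{y=0}+2\Res_{y=-\epsilon/2}\Big)\frac{\Omega}{R^{-1}-R}.
\end{equation}
Formulas of this kind are known, see \cite{MNS}, \cite{CHS} in cohomology and \cite{HS} in $K$-theory. We include a derivation covering both cases. By \cite{H}, the fixed components are the moduli space $\N$ of stable bundles with fixed determinant, and \'etale covers $Z_m$ of degree $2^{2g}$ of the symmetric products $C^{(2\bar g-m)}$, for odd $m$ with $1\le m<2\bar g$.

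On $\N$, define the Newstead classes $\mathsf a,\mathsf c$ by the K\"unneth decomposition $Y^2=y^2+\psi-\frac12\mathsf a\,\omega$ and by $\psi^2=\mathsf c\,\omega$. For even series $w(y),v(y)$ with $w(0)\neq0$, Thaddeus's intersection numbers \cite{T1} have the generating form
$$\int_\N P(y)\,e^{w\mathsf a+v\mathsf c}=(-4)^{\bar g}\Res_{y=0}\frac{P(y)\,(w-2vy^2)^g\;2\,dy}{(2y)^{2\bar g}\sinh(2wy)}.$$
We have $\pi_\star Q(Y)=w\mathsf a+v\mathsf c$ with $w=-Q'/(4y)$ and $v=(yQ''-Q')/(8y^3)$. So for $Q''(0)\neq0$,
\begin{equation}\label{thaddeus}
\int_\N P(y)\,e^{\pi_\star Q(Y)}=\Res_{y=0}\frac{P(y)\,(-Q'')^g\;dy}{(-4y^2)^{\bar g}\,(e^{-Q'/2}-e^{Q'/2})}.
\end{equation}
By Grothendieck-Riemann-Roch, the tangent bundle of $\N$ multiplies $P$ by $(2y/\f(2y))^{2\bar g}$. The normal bundle multiplies $P$ by $\big(\f(-\epsilon)\f(2y-\epsilon)\f(-2y-\epsilon)\big)^{-\bar g}$, and replaces $Q'$ by $2\log R$. Note that $R'(0)\neq0$ for small $\epsilon$. By \eqref{thaddeus}, the contribution of $\N$ is the residue at $0$ in \eqref{residue}.

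On $Z_m$ the bundle $\V_0^\vee\otimes\V_1\otimes K$ is that of the universal divisor $\mathcal D$, and $2Y=K-\mathcal D-\epsilon$. Let $z$ be the class of $\mathcal D|_p$, so that $2y=-\epsilon-z$, and let $\theta$ be the theta class of the symmetric product. Then $\pi_\star Q(Y)=\frac m2Q'-\frac14Q''\theta$. The multiplicative class of $T_{\Hi_0}$, divided by the Euler class of the normal bundle, is
$$\frac{\f(2y)^{m-\bar g}\,\f(-2y)^{-m-\bar g}}{\f(-\epsilon)^{\bar g}\,\f(2y-\epsilon)^{m+\bar g}}\Big(\frac z{\f(z)}\Big)^{\bar g-m}
\exp\Big(\theta\Big(\frac{\f'}{\f}(2y-\epsilon)+\frac{\f'}{\f}(z)-\frac1z\Big)\Big).$$
We use the standard evaluation (see \cite[Section 7]{T2})
$$\int_{C^{(k)}}A(z)\,e^{B(z)\theta}=\Res_{z=0}\frac{A(z)\,(1+zB(z))^g}{z^{k+1}}\,dz.$$
In our case $1+zB=-zR'/(2R)$, and the explicit powers of $z$ cancel. Using that $m$ and $\f$ are odd, and that $dz=-2\,dy$, we find that $Z_m$ contributes $2\Res_{y=-\epsilon/2}R^m\Omega$. This residue vanishes for $m>2\bar g$. Summing over all odd $m\geq1$ proves \eqref{residue}.

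\begin{proof}[Proof of Theorem \ref{ordinary}(i)]
The Segre number $\int_{\Hi_0}s(\alpha_{\Hi_0})$ is $I(\f,P,Q)$ for
$$\f(x)=x,\qquad P=(1-y^2)^{3\bar g},\qquad Q'=2\ell\log\frac{1-y}{1+y}.$$
On the Verlinde side we call the variables $\tilde y,\tilde\epsilon$, with $t=e^{\tilde\epsilon}$. Since $c_1(T_{\Hi_0})=-3\bar g\,\tilde\epsilon$, formula \eqref{loc} gives $\chi_t(\Hi_0,\Theta_2^\ell)=t^{-3\bar g/2}\,I(\f,P,Q)$ for
$$\f(x)=2\sinh(x/2),\qquad P=1,\qquad Q=-2\ell\,\tilde y^2.$$
Substitute
$$y=\tanh\tilde y,\qquad\epsilon/2=\tanh(\tilde\epsilon/2).$$
On both sides $R$ becomes
$$\Big(\frac{1-y}{1+y}\Big)^\ell\,\frac{\epsilon+2y}{\epsilon-2y},$$
and the points where residues are taken correspond. The product of values of $\f$ in the denominator of $\Omega$ is, on the Verlinde side, $(1-y^2)^{-2}(1-\epsilon^2/4)^{-3/2}$ times its counterpart on the Segre side. Also $dy=(1-y^2)\,d\tilde y$. Therefore
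$$\Omega_{\text{Verlinde}}=(1-\epsilon^2/4)^{3\bar g/2}\;\Omega_{\text{Segre}}.$$
Since $t^{-1/2}(1-\epsilon^2/4)^{1/2}=2/(1+t)$, the identity holds for $t\neq1$ near $1$. Both sides are rational in $t$, so it holds identically.
\end{proof}

\subsection{Higher rank}
We prove Theorem \ref{ordinary}(ii) by comparing the exponentials in $\ell$ which occur on the two sides.

A stable Higgs bundle is indecomposable. So the weights of $\V$ on a fixed component $Z\subset X$ are consecutive, say $a,a+1,\ldots,a+k$ with $a\in\mathbb Q$. We call $k$ the length of $Z$. Let $(r_i',d_i')$, $0\leq i\leq k$, be the ranks and degrees of the summands, and put $m_i=rd_i'-dr_i'$. Then $\sum m_i=0$, and stability gives
\begin{equation}\label{stability}
m_j+\cdots+m_k<0\qquad\text{for }1\leq j\leq k.
\end{equation}
In particular $m_0$ and $m_k$ are nonzero when $k\ge1$.

The contribution of $Z$ to the Segre number has the form $b_Z^\ell\,p_Z(\ell)$, where
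$$b_Z=\prod_i\big(\epsilon^{-1}+a+i\big)^{-c\,m_i}$$
and $p_Z$ is a polynomial over $\mathbb Q(\epsilon)$ of degree at most $\dim Z$. Let $\beta_{Z,i}$ be the summand of $\beta_Z$ of weight $a+i$. The coefficient of $\ell^{\dim Z}$ in $p_Z$ is
\begin{equation}\label{leading}
\int_Z\Big(-\sum_i\frac{c_1(\beta_{Z,i})}{1+(a+i)\epsilon}\Big)^{\dim Z}
\end{equation}
times a nonzero factor. Both this factor and $\dim Z$ depend only on $a$ and the $(r_i',d_i')$. At $\epsilon=0$, the integral \eqref{leading} is $\int_Zc_1(\Theta_r)^{\dim Z}$. This is positive, since $c_1(\Theta_r)$ is a positive multiple of the class of Hitchin's K\"ahler form.

The component $\phi=0$ is the only one with $b_Z=1$. For any other component, $b_Z$ determines $a$, $k$ and the $m_i$. It then determines the $(r_i',d_i')$, because $m_i\equiv-dr_i'$ modulo $r$ and $d$ is prime to $r$. Hence the contributions of components with the same $b_Z$ cannot cancel, and every $b_Z^\ell$ occurs in the Segre number with a nonzero polynomial coefficient.

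By \eqref{loc}, $\chi_t(X,\Theta_r^\ell\otimes F)$ is a sum of terms $t^{w\ell}$, $w\in\mathbb Z$, with polynomial coefficients in $\ell$. In characteristic zero, sequences $b^\ell$ with distinct nonzero $b$ are linearly independent over the polynomials in $\ell$. An identity as in the theorem would thus force every $b_Z$ to lie in $B\,t^{\mathbb Z}$. As one of them is $1$, they would all be powers of $t$.

However, for $k\ge1$ the extreme zeros and poles of $b_Z$, as a function of $\epsilon^{-1}$, are at distance $k$ from each other. So components of different positive lengths give multiplicatively independent functions $b_Z$. It remains to exhibit fixed points of lengths $r-1$ and $1$. Their determinants can afterwards be adjusted by tensoring with a line bundle of degree zero.

For length $r-1$, take line bundles $E_0,\ldots,E_{r-1}$ whose degrees are nonincreasing, add up to $d$, and differ from one another by at most one. Since $g\geq2$, they can be chosen with nonzero maps $E_i\to E_{i+1}\otimes K$. The proper invariant subbundles are the $\bigoplus_{i\geq j}E_i$, and their slopes are less than $d/r$.

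For length $1$, choose $0<r'<r$ and $d'$ with $rd'-dr'=1$. Take stable bundles $E_0$ and $E_1$ of types $(r',d')$ and $(r-r',d-d')$. Since $r\geq3$,
$$\chi(E_0^\vee\otimes E_1\otimes K)=r'(r-r')(g-1)-1>0,$$
so there is a nonzero $\phi:E_0\to E_1\otimes K$. It suffices to test semistability on graded invariant subbundles $U_0\oplus U_1$, as the maximal destabilizing subbundle is graded. Write $m(U)=r\deg U-d\rk U$, so that $m(E_0)=1$ and $m(E_1)=-1$. By stability and integrality, $m(U_0)\leq0$ unless $U_0=E_0$, and $m(U_1)\leq-1$ unless $U_1=0$. Since $\phi\neq0$, the two exceptions cannot occur together. Hence $m(U_0\oplus U_1)\leq0$, and the proof of Theorem \ref{ordinary} is complete. \qed

\section{Examples}\label{examples}

\subsection{The constant term}\label{constant}
Let $\gcd(r,d)=1$, $\ell\geq1$ and $F=\Theta_1$. By \eqref{stability}, the weight $-\sum_i i\,m_i$ of $\Theta_r$ is positive on every fixed component other than $\M$. We proved \eqref{insertions} one component at a time, so at $t=0$ only $\M$ contributes to either side. The identity becomes
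\begin{equation}\label{tzero}
\chi(\M,\,\Theta_r^\ell\otimes\Theta_1)=\int_\M s(\beta_\M)^\ell\,\zeta(\Theta_1)\,J^{-1}.
\end{equation}
To find $J$, write the mixed K\"unneth component of $c_1(\V)$ as $b'+b''$, where $b'$ involves $H^{1,0}(C)$ and $b''$ involves $H^{0,1}(C)$. Then $\tr\eta=d\omega+b'$, and
$$c_1(\Theta_1)=-\pi_\star(b'b'')=-\pi_\star(b'\tr\xi).$$
Formula \eqref{bracket} gives
\begin{align*}
\log J&=\pi_\star\Big((r-d\omega-b')\,\tr\big(\log(1+\xi)\,(1+\eta)\big)\td C\Big)\\
&=\log c\big((E^\vee)_\M\big)-\pi_\star\big(b'\tr\log(1+\xi)\big)\\
&=\log c\big((E^\vee)_\M\big)+\sigma\big(c_1(\Theta_1)\big).
\end{align*}
The last step uses $\sigma(b')=b'$ and $\pi_\star(b'\kappa)=0$. Thus $\zeta(\Theta_1)J^{-1}=s((E^\vee)_\M)$, and \eqref{tzero} is \eqref{marian}. Both the twist by $\Theta_1$ and the shift by $E^\vee$ in Marian's formula come from the class $J$.

\subsection{Vector bundles of arbitrary rank and degree}
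Let $\Pt_0\subset\Pt$ be the locus $\phi=0$, and put $\alpha'=\ell\beta+E^\vee$. The proof of Lemma \ref{quant}, without Higgs fields, shows that a line bundle on $\M$ has the same cohomology as its pullback to $\Pt_0$. On $\Pt_0$, the class $J^{-1}$ acquires the additional factor $c(\V_p)$. The preceding calculation therefore gives
\begin{equation}\label{anyrd}
\chi(\M,\,\Theta_r^\ell\otimes\Theta_1)=\int_{\Pt_0}s(\alpha'_{\Pt_0})\,c(\V_p).
\end{equation}

In \cite[Theorem 1$^*$]{M}, the Segre number for arbitrary $(r,d)$ is likewise defined by pushing forward from an auxiliary space. It can be described intrinsically. Let $\mathfrak M$ be the stack of semistable bundles rigidified by the scalars, and let $n=r^2(g-1)+1$ be its dimension. The formal twist $\V\otimes(\det\V_p)^{-1/r}$ defines Segre classes $s_k(\alpha'_{\mathfrak M})\in H^{2k}(\mathfrak M,\mathbb Q)$. Following Bu and Kiem \cite{BK}, a {\it generalized intersection pairing} is a linear map $\int:H^{2n}(\mathfrak M,\mathbb Q)\to\mathbb Q$ extending the integration of compactly supported classes on the stable locus. Kirwan's partial desingularization and Joyce's class provide two examples, and in general they differ.

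\begin{corollary}
For all $(r,d)$, all $\ell\geq0$, and every generalized intersection pairing,
$$\chi(\M,\,\Theta_r^\ell\otimes\Theta_1)=\int s_n(\alpha'_{\mathfrak M}).$$
\end{corollary}

\begin{proof}
By \cite{La}, there is a bundle $A$ with the rank and degree of $\alpha'$ which has no nonzero nilpotent Higgs field. For a subbundle $S\subset A$ of rank $k$, Serre duality then gives $H^1(S^\vee\otimes A/S)=0$. Hence $\chi(S^\vee\otimes A)\geq-k^2(g-1)$.

Let $E'$ be stable of slope $d/r$, and let $S$ be the saturated image of a nonzero map $E'^\vee\to A$. The slope of $S$ is at least $-d/r$, so
$$\chi(S^\vee\otimes A)\leq\frac kr\,\chi(E\otimes A)=-kr(g-1).$$
Thus $\rk E'\geq k\geq r$. Applying this to Jordan-H\"older factors, we see that the closed locus $D=\{H^0(E\otimes A)\neq0\}\subset\mathfrak M$ consists of stable bundles. Its image in $\M$ is closed, so $D$ is compact.

Away from $D$, the class $-\alpha'_{\mathfrak M}$ is a formal twist of a vector bundle of rank $n-1$. For $k\geq n$, the class $s_k(\alpha'_{\mathfrak M})$ therefore comes from the compactly supported cohomology of the stable locus. It vanishes for $k>n$. For $k=n$ it is $\nu$ times the class of a stable point, for some $\nu\in\mathbb Q$, and every generalized pairing gives the value $\nu$.

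On $\Pt_0$, let $z=c_1(\V_p)/r$. Undoing the formal twist gives
$$s_{n+k}(\alpha'_{\Pt_0})=\nu\,(-z)^k\,[\mathbb P^{r-1}],\qquad k\geq0,$$
where $\mathbb P^{r-1}$ is the fiber over a stable point. Lower Segre classes do not contribute to \eqref{anyrd}, because $\V_p$ has the nowhere vanishing section $v$. The right side of \eqref{anyrd} is thus $\nu\int_{\mathbb P^{r-1}}(1+z)^{r}/(1+z)=\nu$.
\end{proof}

The locus $D$ parametrizes maximal subbundles of $A$. Its relation to Chern classes appears in \cite{LN}, and its relation to Verlinde numbers in \cite{MO}.

\subsection{Level zero in rank two}
For $\ell=0$, the form in \eqref{residue} on the Segre side is
$$\Big(\frac{-2(1-y^2)^3}{y^2(\epsilon^2-4y^2)^2}\Big)^{g-1}\frac{dy}{y}.$$
By symmetry, \eqref{residue} is the sum of all its finite residues. Expanding at infinity gives $8^{1-g}$. Theorem \ref{ordinary}(i) then reads
$$\int_{\Hi_0}c(\V_p)^{3g-3}=2^{3-3g},\qquad\chi_t(\Hi_0,\OO)=(1+t)^{3-3g}.$$

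\section{Translations and dilations}

Segre-Verlinde correspondences originate with Johnson's work \cite{J} on Hilbert schemes of points on surfaces. They were developed in \cite{MOP}, conjectured in higher rank in \cite{GK}, and proved for Hilbert schemes in \cite{GM}. Equivariant versions for Quot schemes are studied in \cite{BH}. For curves, the closest result is Marian's theorem \cite{M}. The equivariant Verlinde numbers of Higgs bundles were predicted in \cite{GP} and computed in \cite{AGP}, \cite{HL}. Residue formulas for them in low rank are given in \cite{HS}, \cite{Tr}.

Theorem \ref{RR} has several antecedents. The grading of the universal Chern character by holomorphic degree is the one used for the Virasoro constraints of Bojko, Lim and Moreira \cite{BLM}, and the theorem can be viewed as an integrated form of such constraints. Lim and Moreira \cite{LM} showed that the Virasoro operators act on the cohomology of smooth quiver moduli stacks. Riemann-Roch formulas in which another ring isomorphism replaces the Chern character were found for permutohedral and wonderful varieties in \cite{BEST}, \cite{LLPP}. For quivers, an equality between an intersection number and a dimension of semi-invariants was proved in \cite{DSW}.

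For vector bundles, the correspondence comes down to the change of coordinate $e^x\mapsto1+x$ on Chern roots. A Higgs field adds the translation by the equivariant parameter, and the change of coordinate conjugates this translation into the dilation of Theorem \ref{main}. In rank two with fixed determinant there is a single root variable, and the substitution $y=\tanh\tilde y$ matches the two sides with no dilation. From rank three on, Theorem \ref{ordinary}(ii) shows that no change of the equivariant parameter can achieve this.

In \cite{M}, the two sides of \eqref{marian} are also equated with an intersection number on a Quot scheme. We have not constructed the analogue of this third invariant for Higgs bundles.

\end{document}
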